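# Existence and bag of gold structure of Born–Infeld boson stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compact stars made of a complex Born–Infeld scalar field were recently found numerically by DeBenedictis and Ilijić. All of their examples lie behind a horizon, in a "bag of gold", and no analytic reason for this was known. We prove that every such star of positive mass is a bag of gold, whatever the potential, and that the phantom sector contains no stars. We then prove that the stars exist. For $V=\mu^2\phi^*\phi$ there is a nodeless star, smooth up to its surface, for every central amplitude $f_0$. Its compactness obeys $1-2M/r_*<3/(16\pi\mu^2f_0^4)$, so there is no Buchdahl bound. For the exponential tachyon potential, and for every potential that is smooth and positive at $\phi=0$, there are stars with any sufficiently large number of nodes. These solutions persist with a cosmological constant. They are bags of gold for $\Lambda<8\pi V(0)$, whereas for $\Lambda>8\pi V(0)$ the bag opens and no horizon hides the star.

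PACS: 04.40.Dg, 04.40.-b, 04.20.-q

## 1 Introduction

A complex scalar field with harmonic time dependence can be held together by its own gravity. For the canonical field these boson stars were computed by Kaup [2] and by Ruffini and Bonazzola [3]. Their existence was proved three decades later by Bizoń and Wasserman [4]. The subject is reviewed in [5].

Much less is known for the Born–Infeld, or tachyon, field of string theory [6]. Its complex version has the Lagrangian density

$$
\mathcal L=-2V(\phi^*\phi)\sqrt{1+\epsilon\,\nabla_\mu\phi^*\nabla^\mu\phi},\qquad \epsilon=\pm1. \tag{1}
$$

A real field with constant potential and timelike gradient is a Chaplygin gas. Bilić, Tupper and Viollier [7] built gravastars from its phantom version, at the price of a thin shell. Gorini et al. [8] showed that static spheres of ordinary Chaplygin gas pass through a maximal two-sphere, and that their density diverges wherever the pressure reaches zero. More generally, Cattoen, Faber and Visser [9] showed that a horizonless body with a negative-pressure core needs a crust in which the transverse pressure exceeds the radial one.

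DeBenedictis and Ilijić [1] introduced the stars of the complex theory (1). They derived the junction conditions and found shell-free solutions numerically for several potentials. In every run the two-spheres were shrinking at the surface, and the compactness could be brought close to one. They left open whether the shrinking is necessary, whether the branch with $V=0$ at the surface or the sector $\epsilon=-1$ is realized, and whether a cosmological constant can remove the bag. To our knowledge there is also no proof that any of these stars exists.

This paper gives the following results.

1. For any potential and $\Lambda\le0$, every star of positive mass is a bag of gold. There are no stars with $\epsilon=-1$ (Theorem 1).
2. For $V=\mu^2\phi^*\phi$ a regular nodeless star exists for every central amplitude, with an explicit bound that forces $2M/r_*\to1$ at large amplitude (Theorem 2).
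3. For a large class of potentials, including the exponential one, there are infinitely many regular stars, distinguished by their number of nodes (Theorem 3).
4. In this last family the bag of gold opens at $\Lambda=8\pi V(0)$ (Corollary 4).

The proof of Theorem 1 adapts the sign argument of [8, 9]. The existence proofs use shooting, as in [4], and the first of them uses Ważewski's idea of a region that solutions can leave only transversally [10]. The main difficulty is that the field equation is singular at the surface. We handle it with a change of variables that turns the regular surfaces into the corners of a square.

Section 2 sets up the equations, and section 3 treats the center and the surface. The solutions are constructed in section 4. Section 5 discusses the cosmological constant, and section 6 concludes. One estimate is deferred to the appendix.

## 2 The Einstein–Born–Infeld system

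We couple (1) minimally to general relativity with cosmological constant $\Lambda$. Since the areal radius $r$ need not be monotonic, we use proper radial distance $s$:

$$
g=-N(s)^2dt^2+ds^2+r(s)^2d\Omega^2,\qquad \phi=e^{-i\omega t}f(s),\qquad \omega\ge0 .
$$

A prime denotes $d/ds$. We write $W(f)=2V(f^2)$ and

$$
k=\frac{\omega}{N},\quad u=kf,\quad v=f',\quad D=1-\epsilon u^2+\epsilon v^2>0,\quad \nu=-\frac{N'}{N},\quad h=\frac{r'}{r}.
$$

The density and the pressures are

$$
\varrho=\frac{W(1+\epsilon v^2)}{\sqrt D},\qquad p_r=-\frac{W(1-\epsilon u^2)}{\sqrt D},\qquad p_\perp=-W\sqrt D. \tag{2}
$$

The mass function is defined by $r'^2=1-2m/r-\Lambda r^2/3$. The Einstein equations read

$$
(r'/N)'=-4\pi r(\varrho+p_r)/N, \tag{3}
$$

$$
(r^2N')'=r^2N\,[\,4\pi(\varrho+p_r+2p_\perp)-\Lambda\,], \tag{4}
$$

$$
-r^3h\nu=m+4\pi r^3p_r-\Lambda r^3/3, \tag{5}
$$

and they imply $m'=4\pi r^2\varrho\,r'$. Varying the action with respect to $f$ gives

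$$
\left(\frac{Nr^2Wv}{\sqrt D}\right)'=Nr^2\left(\epsilon W_f\sqrt D-\frac{Wku}{\sqrt D}\right). \tag{6}
$$

This equation implies the conservation law

$$
p_r'=(\varrho+p_r)\nu+2h(p_\perp-p_r)=\frac{\epsilon W}{\sqrt D}\left[\nu u^2+(\nu-2h)v^2\right]. \tag{7}
$$

(The relative sign of the $W_f$ term in (6) is the one required by the action and by (7). It differs from the sign printed in the covariant field equation of [1].)

When $\epsilon=+1$, $W>0$ and $u^2<1$, we introduce two angles in $(-\pi/2,\pi/2)$:

$$
\sin a=u,\qquad \sin b=v/\sqrt D .
$$

Then $\sqrt D=\cos a/\cos b$ and $f'=\cos a\tan b$. With $w=W_f/W$, the definition of $u$ and equation (6) become

$$
a'=k\tan b+\nu\tan a,\qquad b'=-k\tan a+(\nu-2h)\tan b+w\cos a. \tag{8}
$$

We abbreviate

$$
P=\tan^2a,\qquad Q=\tan^2b,\qquad c=\cos a\cos b .
$$

In these variables

$$
\varrho=Wc(1+P+Q),\qquad p_r=-Wc,\qquad p_\perp=-Wc(1+Q), \tag{9}
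$$

so the dominant energy condition holds. We shall also use

$$
(\ln c)'=-\nu P-(\nu-2h)Q-w\cos a\tan b,\qquad P+Q\ge \frac2c-2 . \tag{10}
$$

The point $(a,b)$ moves in a square, and $p_r$ vanishes on the boundary of that square. On the open edges the density diverges. A surface of finite density must therefore be a corner.

## 3 Conditions at the center and at the surface

### 3.1 The center

A regular center has

$$
r(0)=0,\quad r'(0)=1,\quad N(0)=1,\quad N'(0)=0,\quad f(0)=f_0,\quad f'(0)=0 .
$$

For the existence results, integrate (3), (4) and (6) from $s=0$. This gives a fixed point problem for $(N,r/s,f,\sin b)$. If $W(f_0)>0$ and $\omega|f_0|<1$, the usual contraction argument on a short interval gives a unique smooth solution, which depends continuously on $(f_0,\omega)$.

The constraint (5) then holds automatically. Indeed, it states that $2rr'N'/N+r'^2-1-8\pi r^2p_r+\Lambda r^2=0$. This expression vanishes at the center, and its derivative vanishes by (3), (4) and (7).

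### 3.2 The geometry at the surface

As in [1], the surface is the first zero of the radial pressure, and the potential is switched off beyond it. Precisely, a **star** is a solution on $0\le s<s_*<\infty$ with a regular center such that:

- $p_r\ne0$ on this interval, and $p_r\to0$ as $s\to s_*$;
- $N$ and $r$ extend to $s_*$ as $C^1$ functions with positive values there.

We continue $N$ and $r$ by the vacuum equations, keeping their values and first derivatives. The induced metric and the extrinsic curvature are then continuous, so there is no shell [11]. For $r'(s_*)\neq0$ the exterior is the Schwarzschild or Kottler metric of mass $M=m(s_*)$, and we write $r_*=r(s_*)$.

A star is **regular** if the field and the stress tensor are smooth up to the surface and $f'(s_*)\ne0$. It is a **bag of gold** if $r'(s_*)<0$ and the exterior passes through a throat, which is the bifurcation sphere of a black hole horizon. For $\Lambda\le0$ this means simply $r'(s_*)<0$ and $M>0$.

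**Theorem 1.** *Let the potential be arbitrary.*

*(i) There are no stars with $\epsilon=-1$. If $\epsilon=+1$ and $f'$ is bounded, then $\omega^2f^2=N^2$ at the surface.*

*(ii) Let $\epsilon=+1$ and $\Lambda\le0$. A star with $V>0$ at its center has $r'(s_*)<0$, and a star with $V<0$ at its center has $M<0$. Hence every star of positive mass is a bag of gold.*

*(iii) Let $\epsilon=+1$, $\Lambda\le0$ and $V\ge0$, with $V>0$ at the center. If a solution with a regular center extends to $r\to\infty$, then $m\to\infty$.*

*Proof.* (i) By (2) and (7),

$$
(\ln|p_r|)'=-\epsilon\,\frac{\nu u^2+(\nu-2h)v^2}{1-\epsilon u^2}.
$$

For $\epsilon=-1$ we have $v^2<1+u^2$. The right-hand side is then bounded near $s_*$, so $p_r$ cannot tend to zero. For $\epsilon=+1$ and bounded $v$ the same is true unless $u^2\to1$.

(ii) Before the first zero of $p_r$, the function $W$ keeps its sign and $u^2<1$. Note that $\varrho+p_r=W(u^2+v^2)/\sqrt D$. If $W<0$, then $r'/N$ is nondecreasing by (3). Thus $r'>0$ and $m'<0$, which gives $M<0$.

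If $W>0$, then $r'/N$ is nonincreasing. Suppose that $p_r<0$ and $r'\ge0$ on $[0,s]$, and fix a small $s_1>0$. We claim that

$$
|p_r(s)|\ge\min\left\{|p_r(s_1)|,\ \frac{m(s_1)}{4\pi r(s)^3}\right\}>0 . \tag{11}
$$

Both $m$ and $r$ are nondecreasing on $[s_1,s]$. At any point of this interval where $|p_r|<m(s_1)/(4\pi r(s)^3)$, the right-hand side of (5) is therefore positive. There $h>0$ and $\nu<0$, and (7) shows that $|p_r|$ is nondecreasing.

If (11) failed, we could follow the solution backwards from $s$ and conclude that $|p_r(s_1)|\le|p_r(s)|$, a contradiction. This proves (11). A star with $r'(s_*)\ge0$ would have $r'\ge0$ throughout, and (11) would prevent $p_r\to0$.

(iii) Since $r'/N$ is nonincreasing and $r$ is unbounded, $r'>0$ everywhere. Then (11) holds for all $s\geq s_1$. As $\varrho\ge|p_r|$, we get $dm/dr\ge m(s_1)/r$ for large $r$. ∎

By part (i), the vanishing of $V$ cannot by itself produce a surface with a finite field gradient. By part (iii), stars of infinite extent offer no alternative with finite mass. From now on $\epsilon=+1$ and $\omega>0$.

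### 3.3 Regularity at the surface

We say that a solution **terminates** if $c\to0$ while $(N,N',r,r',f)$ stays in a compact set on which $N$, $r$, $W$, $\nu$ and $\nu-2h$ are positive and $w$ is bounded. We show first that the end point of such a solution varies continuously, and then that an end point at a corner is a regular surface.

**Lemma 1.** *A terminating solution is a star, and $(a,b)$ tends to a point on the boundary of the square. Solutions with nearby central data also terminate, and their end points depend continuously on the data.*

*Proof.* Enlarge the compact set slightly. For $c\le1/2$ we have $P+Q\ge1/c$. For small $c$, equation (10) then gives $c'\le-\gamma c(P+Q)$ with a constant $\gamma>0$.

The $s$-derivatives of $a,b,f$ are $O(\sqrt{P+Q})$. By (3), (4) and (9), those of $s,N,N',r,r'$ are $O(c(P+Q))$. With $c$ as the independent variable, all these derivatives are therefore $O(c^{-1/2})$.

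It follows that once $c$ has a small value $c_1$, every variable changes by at most $C\sqrt{c_1}$ before $c$ reaches zero. This gives the limits. It also applies to nearby solutions, which follow the given one up to $c=c_1$ and then cannot leave the enlarged set. Since $c_1$ is arbitrary, the end point is continuous. ∎

**Lemma 2.** *If a terminating solution ends at a corner, and $W$ is smooth near $f(s_*)$, then it is a regular star.*

*Proof.* By the symmetry $f\to-f$ we may assume $u\to1$. Put $y=\cos^2a$, $z=\sin b\to\sigma=\pm1$, $\psi=\sqrt D$ and $B=\nu-2h$. From (8),

$$
y(\ln\cos a)'=-kuz\psi-\nu u^2,\qquad y(\ln\cos b)'=(ku-wy)z\psi-Bz^2\psi^2,
$$

and hence

$$
y(\ln\psi)'=Bz^2\psi^2-(2ku-wy)z\psi-\nu u^2. \tag{12}
$$

The coefficients on the right converge to those of $\Pi(\psi)=B_*\psi^2-2\sigma k_*\psi-\nu_*$, where a star denotes the value at $s_*$. This quadratic has exactly one positive root $\psi_*$, and $\Pi'(\psi_*)>0$.

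Fix a small $\delta>0$ and work close enough to $s_*$.

- If $\psi\ge\psi_*+\delta$ at some point, then $\psi$ increases from there on, and $|d\ln\cos a/d\psi|\le C\psi^{-2}$. So $\cos a$ cannot tend to zero.
- If $\psi\le\psi_*-\delta$ at some point, then $\psi$ decreases from there on, and $|d\ln\cos b/d\psi|\le C$. So $\cos b$ cannot tend to zero.

Both are impossible at a corner. Hence $\psi\to\psi_*$, $f'\to\sigma\psi_*\neq0$, and the stress tensor (2) has a finite limit.

Next, $y'\to-2(\sigma k_*\psi_*+\nu_*)$. This limit is negative: for $\sigma=-1$ we have $\Pi(\nu_*/k_*)>0$, so that $\psi_*<\nu_*/k_*$. We may therefore use $y$ as the independent variable. With $Y=(s,N,N',r,r')$ the equations take the form

$$
\frac{dY}{dy}=G(y,Y,\psi),\qquad y\frac{d\psi}{dy}=H(y,Y,\psi).
$$

Here $G$ and $H$ are smooth, because $u=\sqrt{1-y}$, $z=\sigma\sqrt{1-y/\psi^2}$ and $f=Nu/\omega$. At the end point $H=0$, and $\partial_\psi H=-\lambda<0$ by (12).

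Put $\tilde Y=(Y-Y_*)/y$. In the time $\ln y$, the variables $(y,\tilde Y,\psi)$ obey a smooth autonomous system. Our solution tends to the equilibrium $(0,G_*,\psi_*)$ as $\ln y\to-\infty$. The linearization there is triangular, with eigenvalues $1$, $-1$ (five times) and $-\lambda$.

By the unstable manifold theorem [10], the solution lies on a smooth curve through the equilibrium, and this curve is a graph over $y$. Since $ds/dy\ne0$, the solution is smooth in $s$ up to $s_*$. ∎

## 4 Existence of solutions

It remains to show that some solutions terminate at a corner.

### 4.1 $V=\mu^2\phi^*\phi$

**Theorem 2.** *Let $\Lambda=0$ and $V=\mu^2\phi^*\phi$ with $\mu>0$. For every $f_0>0$ there is a frequency for which the solution with central amplitude $f_0$ is a regular star. Its field increases from the center to the surface. It has $M>0$, it is a bag of gold, and*

$$
r_*<\ell_0:=\sqrt{\frac{3}{16\pi\mu^2f_0^2}},\qquad 0<1-\frac{2M}{r_*}\le\frac{r_*^2}{f(s_*)^2}<\frac{3}{16\pi\mu^2f_0^4}. \tag{13}
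$$

No smallness or largeness of $f_0$ is assumed. We fix $f_0$ and shoot in the central angle $a_0\in(0,\pi/4)$, so that $\omega=\sin a_0/f_0$. Each solution starts in the region

$$
\mathcal R=\{P<1+Q\},
$$

and we follow it for as long as it stays there.

Put $Z=f\sin b$, $J=Nr^2Z$ and $E=2+Q-P$. Since $w=2/f$ and $k=\sin a/f$, equations (8) and (4) give

$$
J'=Nr^2cE,\qquad (Nr^2\nu)'=4\pi W\,J' . \tag{14}
$$

In $\mathcal R$ we have $E>1$, so $J$ and $Nr^2\nu$ are positive and increasing. Consequently $b>0$ and $\nu>0$, while $f$, $W$ and $a$ increase and $N$ decreases. Define

$$
x=\frac{\nu}{4\pi WZ},\qquad \chi=\frac{m}{4\pi r^3W}.
$$

By (14), $Wx$ is a weighted average of earlier values of $W$. Hence $0<x\le1$, and $x\to1$ at the center. The constraint (5) becomes

$$
-hZ=(\chi-c)/x . \tag{15}
$$

The key estimate is the following lemma, which is proved in the appendix.

**Lemma 3.** *Up to and including the first point at which $P=1+Q$, one has $\chi<x$. Also $x\ge1/3$ as long as $P\le2$. At that first point, if it exists, $(P-Q)'>0$. Finally, solutions with $a_0$ close enough to $\pi/4$ do reach such a point.*

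**Lemma 4.** *A solution that never leaves $\mathcal R$ terminates, with $b\to\pi/2$, $r'(s_*)<0$ and $M>0$.*

*Proof.* Since $u<1$, we have $\omega f_0\le\omega f<N\le1$. By (9) and (10), $\varrho\ge W\ge W(f_0)$. While $r'\ge0$ this gives $2m/r\ge r^2/\ell_0^2$, and hence $r\le\ell_0$. Once $r'$ is negative it stays negative by (3), so $r\le\ell_0$ throughout.

Fix a small $s_1>0$ and consider $s\ge s_1$. From $J\ge J(s_1)$ and $Z<1/\omega$ we see that $r$ and $Z$ are bounded away from zero. So is $\nu$, because $Nr^2\nu$ increases. Moreover $\nu=4\pi WxZ$ is bounded above. By (15) and Lemma 3 we have $-hZ<1$, so $r'$ is bounded as well.

Since $N$ is bounded below and $\nu$ is bounded away from zero, the range of $s$ is finite. The bounded monotone quantities $N$, $f$, $a$, $J$, $Nr^2\nu$ and $r'/N$ converge. So do $r$ and $\sin b=J/(Nr^2f)$.

If $c$ had a positive limit, the solution could be continued. Therefore $c\to0$, and $P<1+Q$ forces $b\to\pi/2$. The solution is thus a star, and Theorem 1 gives $r'(s_*)<0$. Hence $\nu-2h>0$ near $s_*$, and (5) gives $M=-r_*^3h_*\nu_*>0$. ∎

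*Proof of Theorem 2.* Define two disjoint subsets of $(0,\pi/4)$:

- $\mathcal A$ consists of those $a_0$ whose solution stays in $\mathcal R$ and ends with $a<\pi/2$;
- $\mathcal B$ consists of those $a_0$ whose solution leaves $\mathcal R$.

By Lemma 3, $\mathcal B$ is open and nonempty. By Lemmas 1 and 4, $\mathcal A$ is open, since $P<Q$ near an end point $(a_*,\pi/2)$ with $a_*<\pi/2$.

We show that $\mathcal A$ contains all small $a_0$. The local solution is continuous down to $a_0=0$. So there are positive constants $s_1,J_1,r_1$ such that, for all small $a_0$, we have $P<1/2$ on $[0,s_1]$ and

$$
J(s_1)\ge J_1,\qquad r(s_1)\ge r_1,\qquad f(s_1)\le2f_0 .
$$

For $s\ge s_1$, and as long as $P<1$, the solution is in $\mathcal R$, with $x\ge1/3$ and $Z\ge J_1/\ell_0^2$. Also $h\le1/r_1$, because $r'\le N\le 1$ and $r\geq r_1$ wherever $r'\ge0$. Therefore

$$
\nu-2h\ge\frac{8\pi\mu^2J_1}{3\ell_0^2}f^2-\frac{2}{r_1}\ge1\qquad\text{for } f\ge f_1,
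$$

where $f_1\ge2f_0$ does not depend on $a_0$.

In (8) we have $w\cos a-k\tan a=(2-P)\cos a/f>0$. So $b'\ge\tan b\ge f'$ for $f\ge f_1$. Since $0<b<\pi/2$, this yields $f\le f_1+\pi/2$, and then

$$
u=\frac{\omega f r^2Z}{J}\le\frac{\omega\,\ell_0^2(f_1+\pi/2)^2}{J_1}.
$$

This bound tends to zero with $a_0$. For small $a_0$, therefore, $P$ stays below $1/2$ and $a_0\in\mathcal A$.

An interval is not a union of two disjoint nonempty open sets, so some $a_0$ lies in neither $\mathcal A$ nor $\mathcal B$. By Lemma 4 its solution terminates at the corner $(\pi/2,\pi/2)$ and is a bag of gold. By Lemma 2 it is regular.

At the surface $c=0$ and $Z=f(s_*)$. Equation (15) and Lemma 3 then give $|r'(s_*)|\le r_*/f(s_*)$. Since $r'(s_*)^2=1-2M/r_*$, $r_*<\ell_0$ and $f(s_*)>f_0$, we obtain (13). ∎

The compactness of these stars exceeds Buchdahl's value $8/9$ [12] whenever $\mu^2f_0^4\ge27/(16\pi)$, and it tends to one as $f_0\to\infty$.

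### 4.2 $V=V_0e^{-\kappa\sqrt{\phi^*\phi}}$ and other potentials positive at the origin

We now assume that $W(f)=\mathcal U(|f|)$ near $f=0$, where $\mathcal U$ is smooth and

$$
W_0:=\mathcal U(0)=2V(0)>0,\qquad \kappa:=-\mathcal U'(0)/W_0\ge0 . \tag{16}
$$

The case $\kappa=0$ includes every potential that is smooth and positive at $\phi=0$. The case $\kappa>0$ includes the exponential potential. In that case the cusp of $W$ makes $f''$ jump at the nodes of $f$, while $f$ remains $C^1$ and the metric remains $C^2$.

We keep the cosmological constant, since it costs nothing in the proof. Assume that $\Lambda>-16\pi V(0)$ and $\Lambda\ne8\pi V(0)$, and put

$$
\ell^2=\frac{3}{\Lambda+16\pi V(0)} .
$$

**Theorem 3.** *Under these assumptions, fix any $\omega>0$ in the normalization $N(0)=1$. For every sufficiently large integer $n$ there are at least two regular stars whose field has exactly $n$ nodes. One has $ff'>0$ at the surface and the other has $ff'<0$. As $n\to\infty$, they satisfy $f_0\to0$, $r'(s_*)\to0$ and*

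$$
r_*\to\ell,\qquad M\to\frac{8\pi}{3}V(0)\ell^3,\qquad \frac{r'(s_*)}{N(s_*)}\to\frac{\Lambda-8\pi V(0)}{\Lambda+16\pi V(0)} . \tag{17}
$$

*In particular, $2M/r_*\to1$ when $\Lambda=0$.*

The idea is that for small $f_0$ the interior is close to de Sitter space. Near the de Sitter horizon the point $(a,b)$ spirals outwards, and it makes more and more turns as $f_0\to0$. Its end point therefore sweeps through the corners of the square again and again.

*Proof.* Write $w=-\kappa\,\mathrm{sgn}f+\tilde w$, where $\tilde w$ is Lipschitz and $|\tilde w|\le C|f|$. Constants may depend on $\omega$, $\Lambda$ and the potential. Define $L=-\ln c+\kappa|f|$. Since $|f|=N|\sin a|/\omega$, equation (10) gives

$$
L'=\nu P+(\nu-2h)Q+O\big(N(P+Q)\big). \tag{18}
$$

We have $P+Q\le CL$ while $L\le1$, and $L(0)>0$ for $f_0>0$. By (18) and Gronwall's inequality, $L$ never vanishes. Thus $(a,b)\ne(0,0)$, and all zeros of $f$ are simple. The jump of $w$ is crossed transversally, so uniqueness and continuous dependence hold.

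*Step 1: the core.* Let $s_2<\pi\ell/2$. As $f_0\to0$, on $[0,s_2]$,

$$
(a,b)\to(0,0),\qquad N\to\cos(s/\ell),\qquad r\to\ell\sin(s/\ell), \tag{19}
$$

where $N$ and $r$ converge in $C^1$. Indeed, as long as the metric is close to this limit we have $h>0$. Then (18) gives $L'\le CL$, so $L\le CL(0)\to0$. The sources in (3) and (4) therefore tend uniformly to their de Sitter values, which keeps the metric close to the limit.

*Step 2: termination.* Choose $s_1<\pi\ell/2$ so that $N_1=\cos(s_1/\ell)$ is small, and then take $f_0$ small. For $s\ge s_1$ we make the provisional assumptions

$$
\frac\ell2\le r\le2\ell,\qquad \frac1{2\ell}\le-N'\le\frac2\ell,\qquad \left|\frac{r'}{N}\right|\le K:=3+64\pi\ell^2W_0 . \tag{20}
$$

They imply $\nu\ge1/(2\ell N)$ and $h=O(N)$. We also have $|f|\le N/\omega$. For small $N_1$ it follows that $W_0/2\le W\le2W_0$ and $\nu-2h\ge\nu/2$. By (18) and (7),

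$$
L'\ge\tfrac12\nu(P+Q),\qquad p_r'\ge\tfrac12\nu(\varrho+p_r). \tag{21}
$$

Since $-2W_0\le p_r<0$, the second inequality gives $\int_{s_1}\nu(\varrho+p_r)\,ds\le4W_0$. By (3), $r'/N$ therefore changes by at most $64\pi\ell^2W_0$ from its value at $s_1$, which is close to one.

Next, $|\varrho+p_r+2p_\perp|\le C(1+\varrho+p_r)$ by (9), and $ds\le2\ell|dN|$. By (4), $r^2N'$ changes by $O(N_1^2)$, and so does $r$. Hence, for $s\geq s_1$,

$$
r=\ell+O(N_1^2)+o(1),\qquad N'=-1/\ell+O(N_1^2)+o(1), \tag{22}
$$

where $o(1)$ refers to $f_0\to0$. These bounds improve (20), which therefore holds for as long as the solution exists.

Suppose that $N\to0$, so that $\tau=-\ln N\to\infty$. Then $f\to0$ while $L>0$ increases, so eventually $-\ln c\ge L/2$. By (10) and (21), $dL/d\tau\ge e^{L/2}-1$. This makes $L$ infinite at a finite $\tau$, a contradiction.

So $N$ has a positive limit. If $L$ were bounded, the solution could be continued. Hence $c\to0$, and the solution terminates for every $f_0$ in some interval $(0,\bar f\,]$.

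*Step 3: winding.* Write $(a,b)=\zeta(\cos\vartheta,-\sin\vartheta)$, with $\zeta>0$, $\vartheta$ continuous and $\vartheta(0)=0$. From (8),

$$
\zeta^2\vartheta'=k(a\tan a+b\tan b)+\nu(b\tan a-a\tan b)+2ha\tan b-wa\cos a .
$$

At a node, where $a=0$, this is positive. So the values $\pi/2+\pi\mathbb Z$ are crossed only in the increasing direction.

Since $-wa\cos a\ge-CNa^2$, for small $\zeta$ we have

$$
\vartheta'\ge\omega/N-C|\nu|\zeta^2-C|h|-CN .
$$

Together with (19) this gives

$$
\liminf_{f_0\to0}\vartheta(s_2)\ge\int_{s_1}^{s_2}\frac{\omega\,ds}{\cos(s/\ell)}-C,
$$

with $C$ independent of $s_2$. The integral diverges as $s_2\to\pi\ell/2$. Because $\vartheta$ cannot go back through a node, its final value $\vartheta_*(f_0)$ tends to infinity as $f_0\to0$.

By Lemma 1 and its proof, $\vartheta_*$ is continuous on $(0,\bar f\,]$. It therefore takes both values $n\pi\pm\pi/4$ for every large $n$. These angles are corners of the square, reached after exactly $n$ nodes and with opposite signs of $ff'$. There $f=\pm N/\omega\ne0$, so Lemma 2 shows that both stars are regular.

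*Step 4: limits.* The function $\vartheta_*$ is bounded on compact subsets of $(0,\bar f\,]$, so $f_0\to0$ as $n\to\infty$. Since $N_1$ can be arbitrarily small, (20) and (22) give

$$
N(s_*)\to0,\qquad r'(s_*)\to0,\qquad r_*\to\ell,\qquad N'(s_*)\to-1/\ell .
$$

The definition of $m$ gives $M\to\frac\ell2(1-\Lambda\ell^2/3)=\frac{8\pi}3V(0)\ell^3$. At the surface, (5) reads $r_*^2N'\,(r'/N)=M-\Lambda r_*^3/3$. This yields the last limit in (17). ∎

## 5 The cosmological constant

It was suggested in [1] that a cosmological constant might allow the surface to lie where the two-spheres are growing. Theorem 1 rules this out for positive mass when $\Lambda\le0$. For positive $\Lambda$ it does happen, and for the stars of Theorem 3 the threshold is exact.

**Corollary 4.** *For large $n$, the stars of Theorem 3 are bags of gold if $\Lambda<8\pi V(0)$. If $\Lambda>8\pi V(0)$, the areal radius increases from the center, through the surface, and up to a cosmological horizon.*

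*Proof.* By (17), $r'(s_*)$ has the sign of $\Lambda-8\pi V(0)$. Consider the Kottler function $1-2M/r-\Lambda r^2/3$. At $r_*$ it equals $r'(s_*)^2\to0$, and its derivative there tends to $\frac{2\ell}{3}(8\pi V(0)-\Lambda)$.

For $\Lambda<8\pi V(0)$ it therefore has a simple zero just below $r_*$. This is a black hole horizon, and the exterior reaches it because $r'(s_*)<0$.

For $\Lambda>8\pi V(0)$ the simple zero lies just above $r_*$ and is a cosmological horizon. Since $r'/N$ is nonincreasing and is positive at the surface, $r'>0$ in the whole interior. ∎

For any $\Lambda>0$ one can choose a potential with $0<8\pi V(0)<\Lambda$. The hypothesis $\Lambda\le0$ in Theorem 1(ii) therefore cannot be weakened.

## 6 Concluding remarks

The bag of gold seen in [1] is a necessary feature of Born–Infeld stars of positive mass when $\Lambda\le0$. The field has negative radial pressure and a transverse pressure that is lower still. Its radial pressure can then rise to zero only after the two-spheres have begun to shrink.

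We have also proved that these stars exist and meet all the junction conditions, with finite density at the surface. This covers both potentials presented in [1], and in both cases the compactness comes arbitrarily close to one. A sufficiently large positive cosmological constant gives stars that no black hole horizon hides.

Three questions remain open. We have not shown that the star of Theorem 2 is unique for given $f_0$, so we have not identified it with the numerical branch of [1]. For the exponential potential our existence result concerns small central amplitudes and large node numbers. Finally, we make no claim about dynamical stability.

## Appendix: proof of Lemma 3

Let a dot denote $(Z/c)\,d/ds$, and put

$$
j=\frac1c=\sqrt{(1+P)(1+Q)},\qquad A=1+P+Q,\qquad \xi=\frac{\nu Z}{c}>0,\qquad \eta=-\frac{hZ}{c}=\frac{\chi j-1}{x}.
$$

The last equality is (15). We have $\dot f=Qf$. Equations (8) and (14), together with $m'=4\pi r^2\varrho r'$, give

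$$
\dot P=2P(1+P)(\xi+Q),\qquad \dot Q=2Q(1+Q)(\xi+2\eta+2-P), \tag{A.1}
$$

$$
\dot x=E(1-x)-2Qx,\qquad \dot\chi=-\eta(cA-3\chi)-2Q\chi . \tag{A.2}
$$

We work on the interval where $P\le1+Q$. There $Q>0$ for $s>0$, and

$$
2j-1\le A\le j^2,\qquad P(1+P)\le j^2,\qquad j<Q+\tfrac32,\qquad E\ge1. \tag{A.3}
$$

At the center $x=1$ and $\chi=1/(3\cos a_0)<1/2$.

**Lower bounds on $x$.** Write $\dot x=(2-P)(1-x)+Q(1-3x)$. This shows that $x\ge1/3$ while $P\le2$.

Since $u^2=P/(1+P)$, we also have $(xu^2)^{\displaystyle\cdot}=u^2[E(1-x)+2\xi x]\ge0$. As $P$ is increasing, and $u^2=2/3$ at $P=2$,

$$
x\ge\frac{2(1+P)}{9P}\qquad\text{for }P\ge2. \tag{A.4}
$$

**The bound $\chi<1/2$.** At a first point where $\chi=1/2$ we would have $\dot\chi\ge0$. There

$$
\dot\chi=-Q-\eta\left(cA-\tfrac32\right),\qquad \eta=\frac{j/2-1}{x}.
$$

If $j\ge2$, then $\eta\ge0$ and $cA\ge2-1/j\ge3/2$, so $\dot\chi<0$.

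If $j<2$, then $\eta<0$, and $\dot\chi<0$ is clear when $cA\le3/2$. Otherwise $3/2<cA\le j<2$. By (A.3), $P<2$, so $x\ge1/3$ and $|\eta|<3/4$. Thus $\dot\chi<-Q+\frac34(j-\frac32)<0$.

Every case gives a contradiction, so $\chi<1/2$.

**The bound $\chi<x$.** At a first point where $\chi=x$ we would have $x<1/2$ and $\dot x-\dot\chi\le0$. Put $\theta=xj$. By (A.2),

$$
\theta(\dot x-\dot\chi)=F:=\theta E(1-x)-(1-\theta)(A-3\theta).
$$

We obtain a contradiction by showing that $F>0$.

If $\theta\ge1$, then $j>2$, so $A\ge2j-1>3j/2>3\theta$ and $F>0$. If $\theta<1$ and $A\le3\theta$, then $F>0$ at once. We are left with $\theta<1$ and $A>3\theta$, and we distinguish two cases.

*Case $P\le2$.* Here $1/3\le x<1/2$ and $j<3$. At fixed $P$ and $Q$, lowering $x$ to $1/3$ decreases the first term of $F$ and increases both positive factors in the second. Hence

$$
9F\ge2jE-3(3-j)(A-j).
$$

Let $\delta=P-Q=2-E\le1$. The identity $(A+1)^2=4j^2+\delta^2$ gives $A-j\le j-1+\delta^2/(4j)$, with strict inequality if $\delta\ne0$.

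For $0\le\delta\le1$ we get $A-j<(2j-1)^2/(4j)$. Using $E\ge1$,

$$
9F>2j-\frac{3(3-j)(2j-1)^2}{4j}=\frac{(2j-3)^2(3j-1)}{4j}\ge0 .
$$

For $\delta<0$ we have $|\delta|\le Q\le j^2-1\le2j(j-1)$, so $A-j\le(j-1)E/2$. Since $(3-j)(j-1)\le1$, this gives $9F\ge(2j-\frac32)E>0$.

*Case $P>2$.* By (A.3), (A.4) and Bernoulli's inequality,

$$
\theta\ge\tfrac29P\,(1+1/P)^{3/2}\ge\tfrac29\left(P+\tfrac32\right)>\tfrac79 .
$$

In particular $2P\le9\theta-3$. With $d=1+Q-P\ge0$ we have $E=1+d$ and $A=2P+d$, so that

$$
F=\theta(1-x)-(1-\theta)(2P-3\theta)+d\,[\theta(2-x)-1].
$$

The last bracket is positive, because $\theta>7/9$ and $x<1/2$. Therefore

$$
F>\tfrac7{18}-3(1-\theta)(2\theta-1)\ge\tfrac7{18}-\tfrac38>0 .
$$

**Transversality.** From $\chi<x\le1$ and (A.3),

$$
\eta<j-\frac1x\le j-1<Q+\tfrac12 .
$$

At a point where $P=1+Q$, equations (A.1) then give

$$
\dot P-\dot Q=2(1+Q)\,[\,2\xi+Q(2Q+1-2\eta)\,]>0 .
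$$

**Central angles near $\pi/4$.** For $a_0=\pi/4$ we have $P\to1$, $Q\to0$ and $\eta\to-1/3$ as $s\to0$. By (14), $\xi$ and $Q$ are positive for small $s>0$. Equations (A.1) give

$$
\dot P-\dot Q=(2+o(1))\,\xi+\left(\tfrac{10}3+o(1)\right)Q>0 .
$$

Thus $P>1+Q$ at some small $s>0$. By continuous dependence the same holds for $a_0$ slightly below $\pi/4$. These solutions start in $\mathcal R$, so they must leave it. ∎
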